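\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newtheorem{corollary}{\bf Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bm}{\mathrm{bm}}
\newcommand{\cross}{\mathrm{cr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Information-friction close to capacity: the exponent $3/4$ and its implications for encoding and decoding energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How far must information travel on a chip when a code operates within $\delta$ of capacity? We study this question for the binary symmetric channel in Grover's information-friction model. For a code with $k$ message bits and block-error probability $\eps$, we show that every encoder and every decoder spends $\Omega\big(\sqrt{\log(k/\eps)}+\log^{3/4}(1/\delta)\big)$ bit-meters per bit. Earlier bounds had exponent $1/2$ in place of $3/4$. Our bound allows message lengths to depend on the input, which answers a question that Grover left open for decoders. For encoders we match the bound up to a constant factor, in all three parameters at once. For decoders at sufficiently large blocklength we match it up to a factor $\delta^{-o(1)}$ with fixed message lengths, and up to a constant factor and an additive term $\delta^{-o(1)}$ with flexible ones.
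\end{abstract}

\section{Introduction}

Carrying a bit across a chip takes energy, and it takes more when the bit goes farther. Grover's information-friction model~\cite{Grover} therefore charges a computation for its ``bit-meters,'' the total distance traveled by all bits. For an error-correcting code, this cost depends on the number $k$ of message bits, the block-error probability $\eps$, and the gap $\delta$ between capacity and rate. Throughout, we write
\[
L=\log\frac{k}{\eps},\qquad D=\log\frac1\delta .
\]

What is known about the cost per message bit? Building on circuit-cutting arguments in the VLSI model~\cite{EGP,GGS}, Grover proved a lower bound $\Omega(\sqrt{\log(1/\eps)})$ for decoders whose messages have fixed lengths~\cite[Theorem~1]{Grover}. He proved the same for encoders with flexible (input-dependent) message lengths, and left open whether flexible lengths help a decoder. Blake and Kschischang proved a bound $\Omega(\sqrt{\log n})$ in the VLSI model, where $n$ is the blocklength~\cite{BK1}, and Theorem~3 of~\cite{Grover} gives this bound for the bit-meters of fixed-length decoders. It yields $\Omega(\sqrt D)$, which to our knowledge is the best bound in terms of the gap that holds for all codes. Later work adds latency and a third dimension~\cite{BK2}, and Blake~\cite{Blake} recently attained the VLSI bounds in terms of error probability up to polylogarithmic factors. In the friction model, giving one processor to each block of a random code of length $O(L/\delta^2)$ costs $O(\sqrt L/\delta)$ per bit. This leaves an exponential gap in the dependence on $\delta$.

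In Section~\ref{sec:lower} we prove that encoders and decoders, with fixed or flexible message lengths, need
\begin{equation}\label{eq:main}
\Omega\big(\sqrt L+D^{3/4}\big)
\end{equation}
bit-meters per bit. In particular, a code whose gap to capacity is polynomially small in $n$ needs $\Omega(n\log^{3/4}n)$ bit-meters, where the earlier bounds give $\Omega(n\log^{1/2}n)$.

Why $3/4$? The information delivered by the channel to a region of the chip fluctuates by the square root of the region's area. Close to capacity a surplus cannot be thrown away, so it has to be shared across the region's boundary. Earlier proofs choose their cuts without looking at the noise. We bend the cuts, at $\Theta(D)$ scales, so that they enclose unusually clean symbols. The same competition between area and perimeter gives the exponent $3/4$ in the grid-matching theorem of Leighton and Shor~\cite{LS,TalBook} and in the work of Ding and Wirth on the random-field Ising model~\cite{DW}, and our cuts adapt their multiscale triangle construction. Gullans \emph{et al.}~\cite{Gullans} argued heuristically, for random quantum circuits under erasures, that two is the marginal dimension for such fluctuations. Our task is to turn this geometry into a converse for arbitrary codes, layouts and protocols.

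Is~\eqref{eq:main} the right answer? Section~\ref{sec:upper} shows that it is for encoders. For decoders, we reduce the factor $1/\delta$ in the upper bound to $\delta^{-o(1)}$. With flexible lengths this factor becomes an additive term, so that~\eqref{eq:main} is tight once $L$ exceeds a threshold of size $\delta^{-o(1)}$. We do not determine the exact order for decoders in the remaining cases.

\section{System model and notation}

\subsection{Channel model}

A uniform message $B\in\{0,1\}^k$ is encoded as $X\in\{0,1\}^n$. The decoder computes $\widehat B$ from $Y=X\oplus Z$, where the $Z_v$ are independent Bernoulli($p$) variables and $0<p<\frac12$. In~\cite{Grover} this channel arises from hard decisions on an AWGN channel, with $p=\mathbb Q(\sqrt{\zeta P_T/\sigma_z^2})$ for transmit power $P_T$, path loss $\zeta$ and noise variance $\sigma_z^2$. Let $\cC$ be the event $\widehat B=B$. We always assume $\Pr(\cC)\ge1-\eps$ and $0<\eps\le\frac14$. This forces $n\ge k$.

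Logarithms are binary, $h$ is the binary entropy function, and $C=1-h(p)$. Put
\[
\Lambda=\log\frac{1-p}{p},\qquad \xi_v=\Lambda(p-Z_v),\qquad\text{so that}\quad -\log P(Z_v)=h(p)-\xi_v .
\]
Thus $\xi_v$ is the surplus of information delivered at position $v$. The letters $c$ and $K$ denote positive constants that depend only on $p$ and may change from line to line.

\subsection{Implementation and energy models}

We use the model of~\cite{Grover}, with the lattice spacing as the unit of length.

\begin{definition}[Circuit]
A circuit is a finite set of nodes in $\mathbb Z^2$. It has $k$ \emph{bit-nodes}, each holding one bit of $B$ or $\widehat B$, and $n$ \emph{channel-nodes}, each holding one bit of $X$ or $Y$. The other nodes are helpers.
\end{definition}

\begin{definition}[Computation]
Messages are sent between nodes in a predetermined order. Each message is a nonempty binary string. Messages and outputs are arbitrary functions of the node's input and of the messages it has received. The computation is \emph{fixed-length} if all lengths are predetermined. In a \emph{flexible-length} computation they may depend on the input.
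\end{definition}

\begin{definition}[Bit-meters]
The cost $\bm$ is the sum, over messages, of the expected length times the Euclidean distance from sender to receiver. The energy is $\mu\cdot\bm$, where $\mu$ is the coefficient of information-friction.
\end{definition}

For a set $S$ of nodes, $k(S)$ and $n(S)$ count its bit-nodes and channel-nodes. We write $B_S,X_S,Y_S$ for the corresponding subvectors, and $\xi(S)$ for the sum of $\xi_v$ over the channel-nodes in $S$.

\section{Lower bounds on the bit-meters of encoding and decoding}\label{sec:lower}

In this section the circuit is either the encoder or the decoder, and its message lengths may be flexible. The other end of the link is unconstrained. For a partition $\cP$ of the nodes, let $\Pi$ be the list of messages that pass between different parts, and let $\cross(\cP)$ be their expected total length. The second part of the next lemma is the rectangle property of communication complexity~\cite{KN}.

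\begin{lemma}\label{lem:cut}
(i) Under any input distribution, $H(\Pi)$ is at most twice the expected total length of $\Pi$.
(ii) The set of inputs that give $\Pi=\pi$ is a Cartesian product over the parts. On this set, the outputs in a part are determined by $\pi$ and the inputs in that part.
\end{lemma}
\begin{IEEEproof}
(i) Follow each bit by a flag that says whether it ends a message. The number of messages is fixed, so this is a prefix-free code for $\Pi$.

(ii) Simulate one part on its own, reading its incoming messages from $\pi$. Call its input consistent if its outgoing messages agree with $\pi$. By induction on the order of the messages, $\Pi=\pi$ if and only if every part has a consistent input. In that case the simulations agree with the true computation.
\end{IEEEproof}

\subsection{Lower bounds in terms of error probability: flexible-length messages}

\begin{theorem}\label{thm:eps}
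If $k\ge32\eps$, every encoder and every decoder satisfies
\[
\frac{\bm}{k}\ \ge\ \frac1{48}\left(\sqrt{\frac{\log\frac{k}{32\eps}}{\log\frac2p}}-1\right).
\]
\end{theorem}

\textit{Remark:} The proof in~\cite{Grover} reveals erasures to the decoder, and a flexible-length decoder could react to them by asking for more bits. We reveal nothing, and instead use noise patterns that leave the transcript unchanged. The factor $k$ comes from independence between subcircuits, as in~\cite{BK1}.

\begin{IEEEproof}
Let $a=\lfloor48\,\bm/k\rfloor+1$ and $m=a^2$. Tile the plane by half-open squares of side $a$, with a uniformly random shift. Two points at distance $d$ are separated with probability at most $\sqrt2d/a$. We can therefore fix a shift with $\cross(\cP)\le0.03k$.

Call a tile \emph{ambiguous} for $\pi$ if the values at its bit-nodes are not the same for all inputs that give $\Pi=\pi$. Let $u(\pi)$ be the number of bit-nodes in ambiguous tiles. On $\cC$, the message is determined by $\Pi$ and $u(\Pi)$ further bits. By Lemma~\ref{lem:cut}(i),
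\[
0.58k\le k-\log\tfrac43\le H(B\mid\cC)\le\tfrac83\cross(\cP)+\E[u\mid\cC].
\]
So $\E[u\mid\cC]\ge k/2$. Since $u\le k$, we get $\Pr(u\ge k/4\mid\cC)\ge\frac13$, and hence $\Pr(\cC,\ u\ge k/4)\ge\frac14$.

There are at least $u(\pi)/m$ ambiguous tiles. We claim that
\begin{equation}\label{eq:amb}
\Pr(\cC\mid\Pi=\pi)\le(1-p^m/2)^{u(\pi)/m}.
\end{equation}

\textit{Case 1: the decoder.} Given $B=b$ and $\Pi=\pi$, the vectors $Y_Q$ of the tiles $Q$ are independent, by Lemma~\ref{lem:cut}(ii). An ambiguous tile has a consistent input whose output differs from $b_Q$. This input has conditional probability at least $p^m$.

\textit{Case 2: the encoder.} Given $\Pi=\pi$, the pairs $(B_Q,Y_Q)$ are independent, and each $B_Q$ is uniform on its consistent values. The best probability of guessing $B$ is thus a product over tiles. View the channel as replacing each symbol by a fair coin with probability $2p$. All symbols of a tile are replaced with probability at least $p^m$. If the tile is ambiguous, any guess of $B_Q$ then fails with probability at least $\frac12$.

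This proves~\eqref{eq:amb}. Put $x=kp^m/(8m)$. If $u(\pi)\ge k/4$, then $\Pr(\cC\mid\pi)\le e^{-x}$, and so $\Pr(\cC^c\mid\pi)\ge x\Pr(\cC\mid\pi)$. Averaging gives $\eps\ge x/4\ge k(p/2)^m/32$. Solving for $m$ proves the theorem.
\end{IEEEproof}

\begin{corollary}[Total energy per bit]
Fix the bandwidth, $\zeta$, $\sigma_z^2$ and $\mu$. Whatever the transmit power, transmission and flexible-length decoding together need energy $\Omega(L^{1/3})$ per bit as $L\to\infty$.
\end{corollary}
\begin{IEEEproof}
Transmission costs $\Omega(P_T)$ per bit, which suffices if $P_T\ge L^{1/3}$. Otherwise $\log(2/p)=O(1+P_T)=O(L^{1/3})$, and Theorem~\ref{thm:eps} gives the claim.
\end{IEEEproof}

\subsection{What does it cost to approach capacity?}

In this subsection, assume that
\begin{equation}\label{eq:gap}
k/n\ge C-\delta,\qquad n^{-1/2}\le\delta\le1 .
\end{equation}
We will show that $Y$ has nearly full entropy, and that a cheap circuit would allow $Y$ to be compressed.

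Let $P$ be the law of $(B,Z)$, and let $\mathcal G=\{b:\Pr(\cC\mid B=b)\ge\frac12\}$. Markov's inequality gives $|\mathcal G|\ge2^{k-1}$. We use two other laws, in both of which $B$ is uniform on $\mathcal G$. Under $P_1$ the noise is unchanged. Under $P_2$ the noise, given $B$, is conditioned on $\cC$. Then $P_1\le2P$ and $P_2\le4P$. Subscripts on entropies and expectations indicate the law. The codeword has the same law under $P_1$ and $P_2$.

The next lemma follows an argument of Polyanskiy and Verd\'u~\cite{PV}.

\begin{lemma}\label{lem:unif}
Both $H_1(Y)$ and $H_2(Y)$ are at least $n-K\delta n$. Also $k-Cn\le K\delta n$.
\end{lemma}
\begin{IEEEproof}
Suppose that $g(z)$ changes by at most $\Lambda$ when one bit of $z$ is flipped. The Efron--Stein inequality gives $\mathrm{Var}\,g(Z)\le n\Lambda^2/4$. Conditioning on an event of probability at least $\frac12$ therefore moves $\E g(Z)$ by at most $\Lambda\sqrt n$.

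First take $g(z)=-\log P(z)$. Under $P_2$, the vector $Y$ and the pair $(B,Z)$ determine each other, so
\[
n\ge H_2(Y)=\log|\mathcal G|+H_2(Z\mid B)\ge(k-1)+(nh(p)-\Lambda\sqrt n-1).
\]
With~\eqref{eq:gap}, this proves the claims about $H_2(Y)$ and $k$. Next, for each codeword $x$, take $g(z)=-\log P_1(Y=x\oplus z)$. Gibbs' inequality gives
$H_1(Y)\ge\E_2[-\log P_1(Y)]-\Lambda\sqrt n\ge H_2(Y)-\Lambda\sqrt n$.
\end{IEEEproof}

In an encoder, the codeword symbols in a region are determined by its message bits and the transcript. A decoder need not compute the codeword at all, but close to capacity it obeys a similar entropy bound. To prove this we use Odlyzko's observation on subspaces and the cube~\cite{Odlyzko}.

Let $W_x$ be the law of the channel output for input $x\in\{0,1\}^s$, where $1\le s\le m$, and let $\mathsf U$ be the uniform law. Put $\gamma=p(1-2^{-\Lambda/2})/8$. Call $x$ \emph{flat} for a nonempty set $F\subseteq\{0,1\}^s$ if $W_x(\cdot\mid F)$ and $\mathsf U(\cdot\mid F)$ are within total variation distance $\gamma/m$.

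\begin{lemma}\label{lem:flat}
Let $\mathcal L$ be the set of words that are flat for $F$. Then $\log|\mathcal L|\le K\log\frac1{W_x(F)}$ for every $x\in\mathcal L$.
\end{lemma}
\begin{IEEEproof}
Let $x$ be flat. The density of $W_x(\cdot\mid F)$ with respect to $\mathsf U(\cdot\mid F)$ is constant on Hamming spheres around $x$. It changes by a factor $2^\Lambda$ from each sphere to the next. Outside one sphere, it therefore differs from $1$ by at least $1-2^{-\Lambda/2}$. By flatness, this sphere contains all but a fraction $p/(4m)$ of $F$.

Identify bits with $\pm1$, and choose $x^1,\dots,x^d\in\mathcal L$ that form a basis of the real span of $\mathcal L$. Then $1\le d\le m$. Some $d$ coordinates determine every vector in the span, so $|\mathcal L|\le2^d$.

Let $V$ be the intersection of the $d$ spheres chosen for $x^1,\dots,x^d$. Then $\mathsf U(V\mid F)\ge1-p/4$, so $W_x(V\mid F)\ge1-p/2$ for every flat $x$. The points $y\in V$ satisfy $d$ independent equations $\langle x^j,y\rangle=\text{const}$. Some $d$ of their coordinates are thus determined by the others, and $W_x(V)\le(1-p)^d$. It follows that $W_x(F)\le\big(\frac{1-p}{1-p/2}\big)^d$.
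\end{IEEEproof}

\begin{lemma}\label{lem:region}
Let $\cP$ be a fixed partition with at most $m$ nodes in each part, and let $S$ be a union of parts. Then
\[
H_1(X_S)\le k(S)+K\,\cross(\cP)+Km^2\sqrt\delta\,n .
\]
\end{lemma}
\begin{IEEEproof}
For an encoder, $X_S$ is a function of $(B_S,\Pi)$, and Lemma~\ref{lem:cut}(i) finishes the proof.

For a decoder, work under $P_2$. For each part $A$, let $F_A$ be the set of inputs to $A$ that are consistent with $\Pi$ and produce the output $B_A$. This set is a function of $(\Pi,B_A)$. Given $(\Pi,\widehat B)$, the law of $Y$ is $\prod_AW_{X_A}(\cdot\mid F_A)$. For a uniform decoder input, the corresponding conditional law is $\prod_A\mathsf U(\cdot\mid F_A)$. The pair $(\Pi,\widehat B)$ is a function of $Y$, so the chain rule for relative entropy gives
\[
\sum_A\E_2\,\mathrm{KL}\big(W_{X_A}(\cdot\mid F_A)\,\big\|\,\mathsf U(\cdot\mid F_A)\big)\le n-H_2(Y)\le K\delta n .
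\]
Here and below, sums run over the at most $n$ parts that contain a channel-node. Let $\beta_A$ be the probability that $X_A$ is not flat for $F_A$. The inequalities of Pinsker and Markov give $\sum_A\beta_A\le Km^2\delta n$. By Cauchy--Schwarz, $\sum_A\sqrt{\beta_A}\le Km\sqrt\delta\,n$.

Describe $X_A$ by first saying whether it is flat. Lemma~\ref{lem:flat} and $h(\beta)\le2\sqrt\beta$ give
\[
H_2(X_A\mid\Pi,B_A)\le(m+2)\sqrt{\beta_A}+K\,\E_2\log\frac1{W_{X_A}(F_A)} .
\]
Moreover, $P_2(\Pi\mid B)\le2\prod_AW_{X_A}(F_A)$, so the last expectations sum to at most $H_2(\Pi)+1$. Finally,
\[
H_1(X_S)=H_2(X_S)\le k(S)+H_2(\Pi)+\sum_AH_2(X_A\mid\Pi,B_A),
\]
and $H_2(\Pi)\le8\,\cross(\cP)$ because $P_2\le4P$.
\end{IEEEproof}

We now replace the square Stencil of~\cite{Grover} by one that follows the noise. The cut is correlated with the noise, but its marginal law does not depend on the circuit. This lets us treat arbitrary layouts.

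\begin{lemma}[A Stencil that follows the noise]\label{lem:stencil}
Let $J\ge1$ be an integer and $\ell=16^J$. From $Z$ and independent randomness one can generate a random variable $\Gamma$ that determines a partition $\cP$, with at most $\ell^2$ nodes in each part, and a union $S$ of parts, such that:
\begin{enumerate}
\item[(i)] each node lies in $S$ with probability $\frac12$;
\item[(ii)] two nodes at distance $d$ lie in different parts with probability at most $4d/\ell$;
\item[(iii)] $\E\,\xi(S)-I(Z;\Gamma)\ge c\,nJ^{3/4}/\ell$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
\textit{The curves.} Tile the plane by half-open squares of side $\ell$, with a uniformly random shift $O$. Only the finitely many tiles that contain nodes matter. In each, use coordinates $[0,\ell)^2$. Put $\tau=1/(2\sqrt J)$ and $b_j=8^{1-j}\ell$. At level $j=1,\dots,J$, divide $[0,\ell)$ into intervals $I$ of length $b_j$. For signs $\sigma_I=\pm1$, chosen separately in each tile, define
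\[
f_0=\ell/2,\qquad f_j(x)=f_{j-1}(x)+\tau\sigma_I\,\mathrm{dist}(x,\mathbb R\setminus I)\quad(x\in I).
\]
The graph of $f_J$ cuts the tile into two parts. Let $S$ be the union of the lower parts, and let $\Gamma=(O,\sigma)$.

The \emph{probe} of a level-$j$ interval $I$ is the set
\[
R_I=\{(x,y):\ x\text{ in the middle half of }I,\ |y-f_{j-1}(x)|<\tau b_j/8\}.
\]
All curves and probes stay within $2\ell/7$ of the tile's midline. A point of $R_I$ is at vertical distance more than $\tau b_j/8$ from $f_j$. It lies below $f_j$ exactly when $\sigma_I=1$. All later curves and probes are within $\tau\sum_{i>j}b_i/2\le\tau b_j/14$ of $f_j$. Hence, for every choice of signs, the probes are disjoint. Also, $R_I$ lies entirely below $f_J$ if $\sigma_I=1$, and entirely above it otherwise.

\textit{The signs.} We choose the signs level by level. Let $N_I=n(R_I)$ and $V_I=\xi(R_I)$. If $N_I=0$, let $\sigma_I$ be a fair coin. Otherwise let $\nu_I$ be a median of a sum of $N_I$ independent copies of $\xi_v$. Let $\sigma_I'$ be the sign of $V_I-\nu_I$, with ties randomized so that this sign is fair when the noise in the probe has its original law. Set $\sigma_I=\sigma_I'$ with probability $(1+\eta)/2$, and $\sigma_I=-\sigma'_I$ otherwise. The constant $\eta$ is chosen below.

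Fix $O$ and a complete list $s$ of signs. Then $\Pr(\sigma=s\mid Z,O)$ is a product with one factor for each probe. Each factor has mean $\frac12$ and depends only on the noise in its own probe. Since the probes are disjoint, two facts follow. First, given $O$, the signs are independent fair coins. Second, given $\Gamma$, the noise is independent across the probes and their complement. On the complement it has its original law, and on $R_I$ it is conditioned only on $\sigma_I$.

\textit{Proof of (i) and (ii).} The position of a node in its tile is uniform, and it is independent of that tile's signs. Since $\E f_J(x)=\ell/2$, (i) follows. For almost every $x$, the slope $f_J'(x)$ is $\tau$ times a sum of $J$ independent signs. Thus $\E|f_J(x)-f_J(x')|\le|x-x'|/2$. Averaging over the vertical shift, two nodes at distance $d$ lie in one tile and on opposite sides of its curve with probability at most $(d+d/2)/\ell$. They lie in different tiles with probability at most $2d/\ell$.

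\textit{Proof of (iii).} Both $\E\,\xi(S)$ and $I(Z;\Gamma)$ split into sums over the probes. Consider a probe whose position is given, with $N_I\ge1$. It contributes at most $1-h(\frac{1-\eta}2)\le\eta^2$ to the mutual information. To $\E\,\xi(S)$ it contributes
\[
\E[V_I\mathbf 1_{\sigma_I=1}]=\frac\eta2\E|V_I-\nu_I|\ge\frac\eta4\E|V_I|\ge\frac{\eta c_1}4\sqrt{N_I}
\]
for a constant $0<c_1\le1$. The first inequality uses $|\nu_I|\le\E|V_I-\nu_I|$. The second uses $\E|V|\ge(\E V^2)^{3/2}/(\E V^4)^{1/2}$. With $\eta=c_1/8$, the net contribution is at least $\eta^2\sqrt{N_I}$.

At level $j$ we have $\tau b_j\ge4$, so $N_I\le(b_j/2+1)(\tau b_j/4+1)\le\tau b_j^2$. The probes of this level cover a fraction $\tau b_j/(8\ell)$ of each tile. Therefore
\[
\E\sum_{I\text{ at level }j}\sqrt{N_I}\ \ge\ \frac{\E\sum_IN_I}{\sqrt\tau\,b_j}=\frac{n\sqrt\tau}{8\ell}.
\]
Summing over the $J$ levels proves (iii), since $J\sqrt\tau=J^{3/4}/\sqrt2$.
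\end{IEEEproof}

\begin{theorem}[Main lower bound]\label{thm:main}
Under~\eqref{eq:gap}, every encoder and every decoder, with fixed or flexible message lengths, satisfies
\[
\frac{\bm}{k}\ \ge\ c\left(\sqrt{\log\frac k\eps}+\Big(\log\frac1\delta\Big)^{3/4}\right)-K .
\]
\end{theorem}
\begin{IEEEproof}
By Theorem~\ref{thm:eps}, it suffices to prove $\bm/k\ge cD^{3/4}-K$. We may assume $D\ge40$. Apply Lemma~\ref{lem:stencil} under $P_1$ with $J=\lfloor D/40\rfloor$, so that $\ell\le\delta^{-1/10}$.

The codeword is independent of $(Z,\Gamma)$. Hence $I(Y;\Gamma)\le I(Z;\Gamma)$, and conditioning on $\Gamma$ does not change the law of $X$. Given $\Gamma$, the vector $Y$ is determined by $X_S$, $Z_S$ and the $n-n(S)$ outputs outside $S$. By Gibbs' inequality, the conditional entropy of $Z_S$ is at most the conditional mean of $n(S)h(p)-\xi(S)$. Thus
\[
H_1(Y)\le n-\big(\E\,\xi(S)-I(Z;\Gamma)\big)+\E\big[H_1(X_S)-Cn(S)\big],
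\]
where $H_1(X_S)$ is evaluated with the set $S$ held fixed.

Apply Lemma~\ref{lem:region}, with $m=\ell^2$, for each value of $\Gamma$. Properties (i) and (ii) give $\E[k(S)-Cn(S)]=(k-Cn)/2$ and $\E\,\cross(\cP)\le4\,\bm/\ell$. With Lemma~\ref{lem:unif} and property (iii), we obtain
\[
\frac{c\,nJ^{3/4}}{\ell}\le\frac{K\,\bm}{\ell}+K\ell^4\sqrt\delta\,n .
\]
Since $\ell^5\sqrt\delta\le1$ and $n\ge k$, the theorem follows.
\end{IEEEproof}

\section{How tight are the lower bounds?}\label{sec:upper}

\subsection{Encoding: a matching upper bound}

Consider an $N\times N$ array of cells. For a set $T$ of cells, let $\partial T$ count the edges of $\mathbb Z^2$ that leave $T$. Let $\partial'T$ count those that stay inside the array. We have
\begin{equation}\label{eq:iso}
\partial T\le9\,\partial'T\qquad\text{if }|T|\le N^2/2 .
\end{equation}
Indeed, suppose that $T$ contains no full row or column. Then each row or column that meets $T$ has at least one internal boundary edge and at most two external ones. If instead $T$ contains a full row, then at least $N/2$ columns have an internal boundary edge, and there are at most $4N$ external edges. A full column is treated in the same way.

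For a real array $e$, write $e(T)=\sum_{j\in T}e_j$ and $\|e\|=\max_{T\ne\emptyset}|e(T)|/\partial T$. We use the following form of the Leighton--Shor bound. For an array $G$ of independent standard Gaussians and $N\ge2$,
\begin{equation}\label{eq:LS}
\E\|G\|\le K(\log N)^{3/4}.
\end{equation}
For connected $T$, this is~\cite[Proposition~2.2]{DW} together with the reduction to simply connected sets that follows it there. General sets reduce to their components, over which both $e(T)$ and $\partial T$ add.

\begin{lemma}\label{lem:disc}
Let each cell contain at most $2m$ channel symbols, and let $e_j$ be the sum of $\xi_v$ over cell $j$. For $N\ge2$ and $u\ge1$, with probability at least $1-2^{-u}$,
\[
\|e\|\le K\sqrt m\,\big((\log N)^{3/4}+\sqrt u\big).
\]
\end{lemma}
\begin{IEEEproof}
Each $\xi_v$ is centered and bounded by $\Lambda$. In the convex order it is dominated by $\Lambda$ times a fair sign, and hence by $\Lambda\sqrt{\pi/2}$ times a standard Gaussian. Replacing the variables one at a time gives $\E\exp(t\|e\|)\le\E\exp(2\Lambda\sqrt m\,t\|G\|)$ for $t\ge0$. Since $\partial T\ge\sqrt{|T|}$, the norm is $1$-Lipschitz in Euclidean distance. Gaussian concentration gives $\E\exp(t\|G\|)\le\exp(t\E\|G\|+t^2/2)$. Now use~\eqref{eq:LS} and Chernoff's bound.
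\end{IEEEproof}

\begin{theorem}\label{thm:enc}
There is $K_0=K_0(p)\ge1$ such that the following holds for $0<\delta\le C/2$ and every $k\ge K_0\delta^{-2}\log(1/\eps)$. Some code with $k$ message bits, rate at least $C-\delta$ and error probability at most $\eps$ has a fixed-length encoder with
\[
\bm/k\le K\big(\sqrt L+D^{3/4}\big).
\]
For small $\delta$, the least encoding cost per bit is therefore $\Theta(\sqrt L+D^{3/4})$ throughout this range, with fixed or flexible message lengths.
\end{theorem}

\textit{Remark:} Any code with these parameters needs a blocklength of order $\delta^{-2}\log(1/\eps)$; see~\cite{PPV} and the discussion in~\cite{Grover}.

\begin{IEEEproof}
Let $k_*=\lceil K_0L/\delta^2\rceil$. If $k<k_*$, treat the message as one piece, with target error $\eps'=\eps$. Otherwise split it into pieces of between $k_*$ and $2k_*$ bits, each with target error $\eps'=\eps/k$. In either case, the size $k'$ of a piece satisfies $K_0\delta^{-2}\log(1/\eps')\le k'\le2k_*$, and $\log(1/\eps')\le L$. Give the piece $n'=\lfloor k'/(C-\delta)\rfloor$ symbols. Then $Cn'-k'\ge\delta n'/2$.

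\textit{The code.} For a large constant $K_1$, put
\[
m_0=K_1(L+D^{3/2}),\qquad N=\max\{1,\lfloor\sqrt{n'/m_0}\rfloor\},\qquad m=n'/N^2 .
\]
Then $m\le4m_0$, and $m\ge m_0$ if $N\ge2$. Also $N\le K/\delta$, with $K$ independent of $K_1$. Number the cells of an $N\times N$ array row by row. Cell $j$ gets $k_j=\lfloor jk'/N^2\rfloor-\lfloor(j-1)k'/N^2\rfloor$ message bits. It gets $n_j$ channel symbols, defined in the same way from $n'$.

The symbols of a cell are a uniformly random function of the message bits in that cell and its at most four neighbors. These functions are independent. Each cell occupies a square of side $O(\sqrt m)$ and has one processor that evaluates its function. The cost is $O(\sqrt m)$ per bit, as required.

\textit{A union bound.} Consider a wrong message. Let $T$ consist of the cells where it differs from $B$, together with their neighbors. Its codeword equals $X$ outside $T$, and is uniform and independent of $X$ on $T$. Given $X$ and $Z$, the mean ratio of its likelihood to that of $X$ is $2^{-Cn(T)-\xi(T)}$.

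Let $T^\circ$ be the set of cells of $T$ with all their array neighbors in $T$. At most $2^{k(T^\circ)}$ wrong messages give the set $T$. By Markov's inequality, maximum-likelihood decoding fails, given $Z$, with probability at most
\begin{equation}\label{eq:union}
\sum_{T\ne\emptyset}2^{-g(T)-k(T\setminus T^\circ)},\qquad g(T)=Cn(T)-k(T)+\xi(T).
\end{equation}

By Hoeffding's inequality, the total surplus satisfies $\xi(\text{all})\ge-\delta n'/8$ except with probability $\eps'/4$, provided $K_0$ is large. The full array then contributes at most $2^{-\delta n'/8}$ to~\eqref{eq:union}. This settles the case $N=1$, so let $N\ge2$.

Write $g_j=(Cn'-k')/N^2+e_j$. The rounding errors in $e$ sum to at most $2$ in absolute value over any horizontal run of cells. They therefore contribute at most $1$ to $\|e\|$. By Lemma~\ref{lem:disc}, for large $K_1$ we have $9\|e\|\le Cm/32$ except with probability $\eps'/4$.

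Assume that both bounds hold. If $|T|\le N^2/2$, then~\eqref{eq:iso} gives $g(T)\ge-9\|e\|\partial'T$. If $|T|>N^2/2$, we apply~\eqref{eq:iso} to the complement:
\[
g(T)\ge\delta n'/4+\xi(\text{all})-e(T^c)\ge-9\|e\|\partial'T .
\]
Also $k_j\ge Cm/4$ and $|T\setminus T^\circ|\ge\partial'T/4$. Hence $g(T)+k(T\setminus T^\circ)\ge Cm\,\partial'T/32$. At most $2(2N^2)^s$ sets have $\partial'T=s$. So for large $K_1$, the sum~\eqref{eq:union} is at most
\[
2^{-\delta n'/8}+\sum_{s\ge1}2(2N^2)^s2^{-Cms/32}\le\eps'/2 .
\]
Some choice of the random functions thus has error probability at most $\eps'$. The final assertion of the theorem follows from Theorem~\ref{thm:main}, which applies because $n\ge k\ge\delta^{-2}$.
\end{IEEEproof}

\subsection{Decoding: a cost subpolynomial in $1/\delta$}

\begin{theorem}\label{thm:dec}
Let $\delta$ be sufficiently small in terms of $p$, let $k\ge L/\delta^4$, and put $\Phi=2^{K\sqrt{D\log D}}=\delta^{-o(1)}$. Among codes with $k$ message bits, rate at least $C-\delta$ and error probability at most $\eps$:
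\begin{enumerate}
\item[(a)] one has a fixed-length encoder and a fixed-length decoder, each with $\bm/k\le\Phi\sqrt L$;
\item[(b)] one has a flexible-length decoder with $\bm/k\le K\sqrt L+\Phi$.
\end{enumerate}
In particular, if $L\ge\Phi^2$, the least cost per bit of flexible-length decoding is $\Theta(\sqrt L)$, with constants independent of $\delta$.
\end{theorem}
\begin{IEEEproof}
The constructions are in Appendix~\ref{app:dec}. The last assertion combines (b) with Theorem~\ref{thm:eps}.
\end{IEEEproof}

\section{Discussion and conclusions}

For encoding, the cost of reliability and the cost of approaching capacity add, and the exponents $1/2$ and $3/4$ are both optimal. Flexible message lengths save at most a constant factor. For decoding, Theorem~\ref{thm:dec} rules out any general lower bound that is polynomial in $1/\delta$.

Is decoding strictly more expensive than encoding? We do not know. When $k/\eps$ is a sufficiently large fixed power of $1/\delta$, our bounds place the decoding cost between $D^{3/4}$ and $2^{O(\sqrt{D\log D})}$. Grover suggested that the decoding energy diverges faster as $\eps\to0$ when the rate is closer to capacity~\cite{Grover}. By Theorem~\ref{thm:dec}(b), the coefficient of $\sqrt L$ stays bounded for flexible-length decoders. Whether it stays bounded for fixed-length decoders remains open.

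Our upper bounds use the freedom of the model: computation and memory inside a node are free, and our nodes use large tables. They measure the movement of information that coding requires, and are not practical designs. The lower bounds continue to hold if nodes are charged as well.

\appendices
\section{Decoders with little friction close to capacity}\label{app:dec}

Part (a) uses a polar construction~\cite{Arikan}. The coding ideas are known: large random kernels~\cite{FHMV}, kernels adapted to each synthetic channel~\cite{GRY,WD}, quantized outputs~\cite{GRY}, and pruning of channels that have already polarized~\cite{WDprune}. We need a version in which the traffic at each scale can be counted, so we give a full proof. The constant in $\Phi$ may grow from line to line.

A \emph{source} is a pair $(U,V)$, where $U$ is a bit and $V$ is a finite-valued observation. If the best guess of $U$ from $V$ has error probability $\alpha$, the \emph{weight} of the source is $\omega=(\log\frac1\alpha)^{-1/2}\in[0,1]$. Take $q$ independent copies $(\mathbf U,\mathbf V)$ and an invertible binary matrix $M$, and put $U'=M\mathbf U$. The $i$-th \emph{child} is the bit $U_i'$ with observation $(\mathbf V,U'_1,\dots,U'_{i-1})$. Let $\alpha_i$ be its error probability.

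\begin{lemma}\label{lem:kernel}
Let $q$ be a power of two with $2\le q\le1/\theta$. For every source there are $M$ and $a\in\{0,\dots,q\}$ such that $H(U'_1,\dots,U'_a\mid\mathbf V)\ge a-\theta$, and the children $i>a$ have total weight at most $K\sqrt q\log^2(1/\theta)\,\omega$.
\end{lemma}
\begin{IEEEproof}
Choose $M$ uniformly among invertible matrices. Its first $i$ rows annihilate a given nonzero vector with probability at most $2^{-i}$.

\textit{Case 1: $\alpha\le q^{-4}$.} Take $a=0$ and $d_i=\lfloor(i-1)/(4\log q)\rfloor$. The first $i-1$ rows annihilate some nonzero word with at most $2d_i$ ones with probability at most $q^{-2}$. Fix $M$ for which this happens for no $i$. Then child $i$ can correct $d_i$ wrong guesses among the coordinates of $\mathbf U$. So $\alpha_i\le(q\alpha)^{d_i+1}\le\alpha^{i/(8\log q)}$. Its weight is at most $\omega\sqrt{8\log q/i}$, and summing over $i$ gives the claim.

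\textit{Case 2: $\alpha>q^{-4}$.} Now $\omega\ge(4\log q)^{-1/2}$. Let $H=H(U\mid V)$ and $\iota=-\log P(\mathbf U\mid\mathbf V)$. Each of the $q$ independent terms of $\iota$ exceeds $x$ with probability at most $2^{1-x}$. Bernstein's inequality gives $\Pr(|\iota-qH|>j/2)\le2\cdot2^{-cj^2/q}$ for $0\le j\le q$. For each observation, at most $2^{qH+j/2}$ words have $\iota\le qH+j/2$. Looking among them for one that matches the first $i-1$ bits shows that, for any source,
\begin{equation}\label{eq:sw}
\E_M\,\alpha_i\le3\cdot2^{-cj^2/q}\qquad\text{when }j=i-1-qH\ge0 .
\end{equation}

Let $s=K_2\sqrt q\log(1/\theta)$ with $K_2$ large, and let $a=\max\{0,\lfloor qH-s\rfloor\}$. Averaged over $M$, the conditional probability of the observed value of $(U'_1,\dots,U'_a)$ is at most $2^{-\iota}+2^{-a}$. If $a>0$, Jensen's inequality gives
\[
a-\E_MH(U'_1,\dots,U'_a\mid\mathbf V)\le\E\log(1+2^{a-\iota})\le2(q+1)2^{-cs^2/q}+2^{1-s/2}\le\theta/4 .
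\]
By Markov's inequality, some $M$ has entropy deficit at most $\theta$ and also satisfies every bound~\eqref{eq:sw} within a factor $2q$. For this $M$, a child with $j\ge s$ has weight at most $K\sqrt q/j$. At most $2s+2$ other children have $i>a$. The total weight is thus at most $K\sqrt q\log(1/\theta)$, which suffices.
\end{IEEEproof}

We \emph{quantize} a child by keeping only its best guess and its posterior probability rounded down to a multiple of $\theta$. This takes $O(\log(1/\theta))$ bits and preserves the weight. It raises the conditional entropy by at most $h(\theta)$, because $|h(x)-h(y)|\le h(\theta)$ when $|x-y|\le\theta\le\frac12$. By the chain rule,
\begin{equation}\label{eq:acct}
a+\sum_{i>a}H(U_i'\mid\text{its quantized observation})\le q\big(H(U\mid V)+2h(\theta)\big).
\end{equation}

\begin{lemma}\label{lem:polar}
For small $\delta$ and every $r\ge1$, there is an affine code of length $N\le r\delta^{-5/2}$, rate at least $C-\delta/2$ and error probability at most $N2^{-r}$, with a fixed-length encoder and decoder. Each of them fits in a square of area $O(N)$ and costs at most $N\Phi\sqrt r$.
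\end{lemma}
\begin{IEEEproof}
Put $q=4^{\lceil\sqrt{D\log D}\rceil}$ and $\theta=\delta^2$. For now, let the channel input be uniform. A block of tier $t$ is a square with $n_0q^t$ channel symbols. For $t\ge1$ it consists of $q$ blocks of tier $t-1$. In each block we will freeze some transformed bits. An unfrozen bit becomes a \emph{message bit} if its weight is at most $r^{-1/2}$, and is \emph{active} otherwise.

\textit{Tier 0.} If $r\le\delta^{-3}$, take $n_0=1$, with the single source $(X_1,Y_1)$. Otherwise let $n_0\in[r,4r)$ be a power of four. Choose a matrix of size $n_0$ that satisfies all bounds~\eqref{eq:sw} for this source within a factor $2n_0$. Freeze the first $\lceil(h(p)+\delta/8)n_0\rceil$ bits, and quantize the other children. These children have $j\ge\delta n_0/8$, so $j^2/n_0\ge n_0^{1/3}/64$. Their error probabilities are therefore at most $2^{-cj^2/n_0}$.

In both cases, the unfrozen bits have total weight at most $KD\sqrt{n_0}$. Their conditional entropies, added to the number of frozen bits, total at most $(h(p)+\delta/4)n_0$.

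\textit{Higher tiers.} Go through the active positions of a tier-$t$ block in order. At each position, the $q$ sub-blocks of a tier-$(t+1)$ block supply independent copies of one source. Apply Lemma~\ref{lem:kernel}, freeze the first $a$ children, and quantize the others. Order the new bits by position and then by $i$.

With $F=KD^2$, the total weight grows by a factor at most $F\sqrt q$ in each tier. A tier-$t$ block thus has at most
\[
A_t=KD\sqrt{rn_0}\,(F\sqrt q)^t
\]
active bits. Stop at the first $T$ with $A_T\le\delta n_0q^T/8$, and freeze the bits that are still active. Since $\frac14\le r/n_0\le\delta^{-3}$, we have $1\le T\le K\sqrt{D/\log D}$. The minimality of $T$ gives
\[
N=n_0q^T\le KqD^2F^{2T}r\delta^{-2}\le r\delta^{-5/2}.
\]
By~\eqref{eq:acct}, the fraction of frozen bits is at most $h(p)+\delta/4+2Th(\theta)+\delta/8\le h(p)+\delta/2$.

\textit{The circuits.} Each block has a processor. For each active position of its sub-blocks in turn, it receives their $q$ observations. (In tier $0$ it receives the channel outputs.) It then determines $U_1',U_2',\dots$ in order. A frozen bit is known, and a message bit is set to its best guess. For an active bit, it sends the quantized observation to its parent and waits for the value. Finally it inverts $M$ and returns one bit to each sub-block. The schedule and all lengths are fixed.

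The first wrong decision is made from correct earlier values. So the error probability is at most $N2^{-r}$ when the frozen values are known. The frozen bits and the message bits together are an invertible linear function of $X$. We can therefore fix the frozen values so that the bound still holds, and this defines an affine code. The encoder applies the inverse matrices from the top tier down.

Give each channel symbol a $2\times2$ patch of lattice points. A block has at most as many message bits as symbols, and at most twice as many processors. Working upward, we can thus place every processor and bit-node inside its own block. Tier $0$ costs $O(\sqrt r)$ per symbol. Tier $t+1$ moves $O(DA_t)$ bits for each sub-block, over distance $O(\sqrt{n_0q^{t+1}})$. This is $O(D^2F^t\sqrt{rq})$ per symbol, and the sum over all tiers is at most $\Phi\sqrt r$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:dec}]
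In both parts we split the message among copies of the code of Lemma~\ref{lem:polar}, which we call inner blocks. The unused message positions of the last block are fixed to values that preserve its error bound. We will have $r\le KL$ (note that $L\ge\log k\ge4D$). This padding therefore takes at most $N\le K\delta^{3/2}k=o(\delta)k$ symbols.

(a) Take $r=L+\log(2/C)$. The rate is at least $C-\delta$, and the error probability is at most $n2^{-r}\le\eps$.

(b) We decode cheaply, verify the result, and repair it in the rare event of failure. Let $t=\lceil L\rceil+3$, $n_*=t/\delta^3$ and $r=2\log(3n_*)$. Then $N\le n_*$. Collect the inner blocks into groups, each of some length $n_1\in[n_*,3n_*]$ and laid out in a square of area $O(n_1)$. A group contains a wrongly decoded inner block with probability at most $n_12^{-r}\le1/n_1$. Inner decoding costs $\Phi\sqrt r\le r+\Phi^2\le K\sqrt L+KD+\Phi^2$ per symbol.

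\textit{A list for repair.} We use the blowing-up method, as in~\cite{AD}. The code of a group is affine, and its error probability is at most $\frac12$. Its set $E$ of minimum-weight coset leaders thus satisfies $\Pr(Z\in E)\ge\frac12$. For any such set in a product space, $\Pr(\mathrm{dist}(Z,E)>u)\le2e^{-u^2/n_1}$ in Hamming distance~\cite[Proposition~2.1.1]{TalConc}. Put $\rho=\delta^{3/2}$. Apply syndrome decoding to every word within distance $\rho n_1$ of $Y$. This gives a list of at most $2^{h(\rho)n_1}$ messages. The list misses the true message with probability at most $2e^{-t}\le2^{-t}$.

Append to each group two random linear hashes of its message. The short one has $t$ bits, and the long one has $t+\lceil h(\rho)n_1\rceil$ bits. Send each by a code of constant rate with maximal error probability at most $2^{-t}$. This takes $o(\delta)n_1$ further symbols, so the overall rate is at least $C-\delta$.

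\textit{Verification.} Divide the square into patches of side $\lceil\sqrt t\,\rceil$. Each patch gathers its tentative message bits and computes their contribution to the short hash. A $t$-bit partial sum passes along a path of adjacent patches. At the end it is compared with the received short hash, which is decoded at one node. This costs $O(n_1\sqrt t)$. The one-bit verdict is then passed along a path of unit steps through all lattice points of the square.

\textit{Repair.} If the hashes differ, all channel outputs of the group are passed along this second path to one end. That node selects a member of the list that matches the long hash, and the result is passed back. This costs $O(n_1^2)$. If the hashes agree, each of these $O(n_1)$ messages is a single dummy bit. Repair takes place with probability at most $1/n_1+2^{-t}\le K/n_1$, whatever the hash functions are. Its expected cost is therefore $O(n_1)$.

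A group is decoded wrongly only in one of five events. Either hash may be received wrongly, a wrong tentative message may pass the short hash, the list may miss the message, or a wrong member of the list may pass the long hash. The tentative message and the list do not depend on the hash functions. So each event has probability at most $2^{-t}$, averaged over those functions. Fix functions for which the total is at most $5\cdot2^{-t}\le\eps/k$. A union bound over the groups completes the proof.
\end{IEEEproof}

\end{document}
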